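# A short proof of Margolis's theorem on groups of cohomological codimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margolis proved that if $H$ is a commensurated subgroup of $G$, both groups are of type $VFP$, and $\operatorname{vcd}G=\operatorname{vcd}H+1$, then $G$ is the fundamental group of a finite graph of groups commensurable with $H$. We give a short proof from textbook facts. It uses no Künneth theorem or spectral sequence, and neither Stallings' ends theorem nor accessibility. It works over any commutative ring, and it needs $G$ only to be finitely generated rather than of type $VFP$.

## 1. Introduction

Two subgroups are *commensurable* if their intersection has finite index in both. A subgroup is *commensurated*, or *almost normal*, if it is commensurable with all its conjugates.

Let $R$ be a nonzero commutative ring. A group is of type $FP(R)$ if the trivial module $R$ has a finite resolution by finitely generated projective modules. It is of type $VFP(R)$ if some finite-index subgroup is of type $FP(R)$. We write $\operatorname{vcd}_R G\le m$ if some finite-index subgroup of $G$ has $\operatorname{cd}_R\le m$.

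**Theorem A.** *Let $G$ be a finitely generated group, and let $H$ be a commensurated subgroup of type $VFP(R)$. Suppose that $\operatorname{vcd}_R H=n$ and $\operatorname{vcd}_R G\le n+1$. Then $G$ is the fundamental group of a finite graph of groups in which every vertex and edge group is commensurable with $H$.*

### Previous results

The case $H=1$ is due to Stallings [St] for $R=\mathbb Z$ and to Dunwoody [D1] in general. Bieri [B1] obtained results for normal $H$. Kropholler [K1, K2] treated infinite cyclic $H$, and then Poincaré duality groups without non-abelian free subgroups. Walker treated Poincaré duality groups of nonzero Euler characteristic (see [M1, §1]).

The general theorem is due to Margolis [M1, Theorem 1.2], whose paper we cite in its arXiv version. It is Theorem A for $R=\mathbb Z$, with $G$ of type $VFP$ and $\operatorname{vcd}G=n+1$. He also proves it over a principal ideal domain, when $G$ is of type $VFP(R)$ and almost finitely presented [M1, Theorem 5.8]. For groups that are only assumed finitely generated, he proves it when $H$ is a duality group and $\operatorname{cd}G=n+1$ [M1, Theorem 5.9].

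His is the only proof of the general theorem that I know. It has five stages:

1. Develop metric complexes and their coarse cohomology.
2. Use Brown's criterion to show that $G/H$ is coarsely uniformly acyclic.
3. Prove a Künneth theorem for coarse bundles, by inductively building a twisted product complex with controlled chain homotopies.
4. Reduce to field coefficients.
5. Apply relative versions of Stallings' ends theorem and Dunwoody's accessibility theorem, and then apply the Künneth theorem to the vertex groups.

### What is new

The new argument is in §2. It replaces stages 1–4 and makes the two theorems in stage 5 unnecessary, because it shows directly that the coset graph $G/H$ has bottlenecks.

The idea is visible for $\mathbb Z\le\mathbb Z^2$, where each coset carries a line and any two of these lines bound a unique strip. In general, each coset carries a possibly infinite $n$-cycle, and all these cycles represent the same nonzero class. Any two of them bound a *unique* $(n+1)$-chain. By uniqueness, the projection of this chain to $G/H$ lies near every path between the two cosets. Since the class is nonzero, the projection coarsely connects the two cosets.

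The passage from bottlenecks to a tree is known. We prove it in §3, so that no difficulty is left inside a citation.

Groups of type $VFP(R)$ are finitely generated, so Theorem A contains all three results of Margolis quoted above. To my knowledge, the weakening of the hypotheses on $G$ and $R$ is also new. In §4, which is not needed for Theorem A, we recover his variant for Gorenstein dimension as well.

Several ideas are borrowed. The bottleneck condition is a form of Manning's [Mn]. Margolis used Manning's condition to show that quasi-geodesic spaces of coarse cohomological dimension one are quasi-trees [M2, Theorem F], which parallels our case $n=0$. The module $\Lambda$ below is a variant of Kropholler and Roller's module of $H$-finite subsets [KR].

### Background

We use Bass–Serre theory, the tree dual to a nested family of sets (stated in §3), and the following standard facts. See [Br, §§VIII.2, VIII.5, VIII.6], whose proofs apply over any $R$, or [B2].

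* **(H1)** If $\operatorname{cd}_R\Gamma\le n+1$, where $n\geq0$, then $R$ has a free $R\Gamma$-resolution of length at most $n+1$, possibly of infinite rank.
* **(H2)** If $P$ is a projective resolution of a module of projective dimension at most $n$, then the cokernel of $\partial:P_{n+1}\to P_n$ is projective.
* **(H3)** If $K$ is of type $FP(R)$ and $\operatorname{cd}_RK=n$, then the same is true of its finite-index subgroups, and $H^n(K,RK)\neq0$.

## 2. The coset graph has bottlenecks

Let $S$ be a finite symmetric generating set of $G$. Let $X$ be the graph with vertex set $G/H$ in which distinct vertices $gH$ and $gsH$ are adjacent, for $g\in G$ and $s\in S$. It is connected, $G$ acts transitively on its vertices, and the vertex $o=H$ has stabiliser $H$. It is locally finite, because $HsH$ is a union of $[H:H\cap sHs^{-1}]$ left cosets of $H$. Write $B(Y,r)$ for the closed $r$-neighbourhood of a vertex or vertex set $Y$.

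**Definition.** A connected graph *has bottlenecks* if there is an integer $\Delta$ with the following property. Any two vertices $x,y$ are joined by a path $\gamma_{xy}$ such that, for each vertex $p$ of $\gamma_{xy}$, every path from $x$ to $y$ meets $B(p,\Delta)$.

### 2.1. Chains with finite support in $X$

Let $\Gamma\le G$ and $K\le H\cap\Gamma$ be subgroups of finite index. Put
$$E_t=\{g\in\Gamma: d(o,go)\le t\}.$$
This set is a finite union of left cosets $gK$. It is closed under inversion, so it is also a finite union of right cosets $Kg$.

Write $M^\vee=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. This functor is exact and sends nonzero groups to nonzero groups. Let $J$ be the right $RK$-module $(RK)^\vee$. We identify $J$ with the module of all formal sums $\sum_{k\in K}a_kk$ with $a_k\in R^\vee$, by sending $f$ to the sum with $a_k(\lambda)=f(\lambda k^{-1})$.

Then $\Lambda=J\otimes_{RK}R\Gamma$ consists of the formal sums $\sum_{g\in\Gamma}a_gg$ whose nonzero terms lie in finitely many right cosets of $K$. Equivalently, their nonzero terms lie in some $E_t$, that is, $\{go:a_g\ne0\}$ is finite. This last condition is invariant under left multiplication by $\Gamma$. Hence $\Lambda$ is an $R\Gamma$-*bimodule*.

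Let $P$ be a complex of free left $R\Gamma$-modules with chosen bases. Then
$$C=J\otimes_{RK}P=\Lambda\otimes_{R\Gamma}P$$
is a complex of left $R\Gamma$-modules. A chain in $C_i$ is a formal sum $c=\sum a_{g,b}\,gb$, with $a_{g,b}\in R^\vee$ and $g\in\Gamma$, that involves only finitely many basis elements $b$ of $P_i$ and has finite *support*
$$\operatorname{supp}c=\{go: a_{g,b}\neq0\text{ for some }b\}\subseteq X .$$

Call a subset of $C_i$ *bounded* if there are a finite set $\mathcal B$ of basis elements and a number $t$ such that all its members involve only $\mathcal B$ and are supported in $B(o,t)$.

The $R$-spans of the sets $E_t\mathcal B$ are finitely generated $RK$-modules, and $P_i$ is their directed union. So a set is bounded exactly when it lies in the image of $J\otimes_{RK}N$ for some finitely generated $RK$-submodule $N\le P_i$. In particular, any $RK$-linear map $P_i\to P_j$ induces a map $C_i\to C_j$ that takes bounded sets to bounded sets.

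### 2.2. What the dimension hypotheses give

**Lemma 1.** *Under the hypotheses of Theorem A, one can choose $\Gamma$, $K$ and $P$ so that:*

**(a)** *the map $\partial:C_{n+1}\to C_n$ is injective, and preimages of bounded sets are bounded;*

**(b)** *there are a nonzero class $\xi\in H_n(C)$ and a bounded set $Z$ of $n$-cycles that contains a representative of $g\xi$ for every $g\in\Gamma$.*

*Proof.* Choose $\Gamma$ with $\operatorname{cd}_R\Gamma\le n+1$, and choose $K$ of type $FP(R)$ with $\operatorname{cd}_RK=n$. By (H1), there is a free $R\Gamma$-resolution $P$ of $R$ with $P_{n+2}=0$. It is also a free $RK$-resolution.

(a) The map $\partial:P_{n+1}\to P_n$ is injective, and its cokernel is $RK$-projective by (H2). So it has an $RK$-linear left inverse. This induces a left inverse of $\partial:C_{n+1}\to C_n$ that preserves bounded sets.

(b) Let $Q$ be a resolution of $R$ by finitely generated projective $RK$-modules. Evaluation gives an isomorphism $J\otimes_{RK}Q\cong\operatorname{Hom}_{RK}(Q,RK)^\vee$. So by (H3),
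$$H_n(J\otimes_{RK}Q)\cong H^n(K,RK)^\vee\neq0. \tag{1}$$
Choose an $RK$-homotopy equivalence $Q\to P$, and let $Z\subseteq C_n$ be the image of the $n$-cycles of $J\otimes_{RK}Q$. Then $Z$ is bounded, since $Q_n$ is finitely generated, and it represents every class in $H_n(C)$. By (1), $H_n(C)\neq0$. Take any $\xi\ne0$. ∎

### 2.3. The main argument

**Proposition 2.** *If* (a) *and* (b) *hold, then $X$ has bottlenecks.*

*Proof.* Since $\Gamma$ has finite index in $G$, there are a number $t$ and elements $g_x\in\Gamma$ with $d(x,g_xo)\le t$ for every vertex $x$. By (b), applied to $g_x^{-1}\xi$, the class $\xi$ has a representative $z_x\in g_xZ$. By (a), for any vertices $x,y$ there is a unique chain $c_{xy}$ with
$$\partial c_{xy}=z_y-z_x .$$
By uniqueness, every path $x=x_0,x_1,\dots,x_l=y$ gives
$$c_{xy}=c_{x_0x_1}+\dots+c_{x_{l-1}x_l}. \tag{2}$$

If $x$ and $y$ are adjacent, then $g_x^{-1}g_y\in E_{2t+1}$. So $\partial(g_x^{-1}c_{xy})$ lies in the bounded set $E_{2t+1}Z-Z$. By (a), the chains $g_x^{-1}c_{xy}$, for adjacent $x$ and $y$, form a bounded set. Hence there are a finite set $\mathcal B$ of basis elements of $P_{n+1}$ and an integer $r$ such that:

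* (i) $\operatorname{supp}z_x\subseteq B(x,r)$ for every $x$;
* (ii) for adjacent $x,y$, the chain $c_{xy}$ involves only $\mathcal B$ and is supported in $B(x,r)$.

Enlarge $r$ so that $E_r$ contains the finitely many group elements that occur in $\partial b$ for $b\in\mathcal B$. Then also:

* (iii) $\operatorname{supp}\partial c\subseteq B(\operatorname{supp}c,r)$ for every chain $c$ that involves only $\mathcal B$.

Now let $x,y$ be any vertices, and put $Y=\{x,y\}\cup\operatorname{supp}c_{xy}$. By (2) and (ii), $c_{xy}$ involves only $\mathcal B$, and *$Y$ lies in the $r$-neighbourhood of every path from $x$ to $y$.*

Let $U$ be the set of points that can be reached from $x$ by steps of length at most $2r$ within $Y$. Suppose that $y\notin U$. Write $c_{xy}=c'+c''$, where $c'$ consists of the terms $a_{g,b}\,gb$ with $go\in U$. Then
$$z_x+\partial c'=z_y-\partial c'' .$$
By (i) and (iii), the left side is supported in $B(U,r)$ and the right side in $B(Y\setminus U,r)$. These sets are disjoint, so both sides vanish. Thus $z_x$ is a boundary, which contradicts $\xi\neq0$.

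Hence $y\in U$. Filling in the steps from $x$ to $y$ with geodesics gives a path $\gamma_{xy}$ in $B(Y,r)$. It lies in the $2r$-neighbourhood of every path from $x$ to $y$, so we may take $\Delta=2r$. ∎

## 3. From bottlenecks to a tree

The next proposition is known: it follows from Manning's criterion [Mn] and Mosher–Sageev–Whyte [MSW, Theorem 1]. The direct proof below adapts the optimal cuts of Diekert and Weiß [DW], which build on work of Dunwoody [D2] and Krön [Kn]. Step 1 is from Thomassen–Woess [TW].

**Proposition 3.** *Let $G$ act vertex-transitively on a connected, locally finite graph $X$ with bottlenecks, and let $H$ be the stabiliser of a vertex $o$. Then $G$ acts on a tree without inversions, with finite quotient, and with all vertex and edge stabilisers commensurable with $H$.*

*Proof.* If $X$ is finite, take the tree to be a point. So assume that $X$ is infinite. Vertex stabilisers have finite orbits on $X$. Hence the pointwise and setwise stabilisers of any finite nonempty set of vertices are commensurable with $H$.

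For a vertex set $A$, let $A^*$ be its complement, and let $\delta A$ be the set of edges between $A$ and $A^*$. Call $A$ a *cut* if $\delta A$ is finite and nonempty. A cut is *tight* if both of its *sides* $A$ and $A^*$ are connected. Two cuts $A,B$ *cross* if all four *corners* $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ are nonempty. Otherwise they are *nested*, which means that a side of one lies in a side of the other. Each end of $X$ lies in exactly one side of each cut.

Let $m$ be the number of edges that meet a ball of radius $\Delta$. Let $\mathcal C$ be the set of tight cuts $A$ with $|\delta A|\le m$.

**Step 1: finiteness.** In any connected graph, a given edge $e$ lies in $\delta A$ for only finitely many tight cuts $A$ with $|\delta A|\le j$. We prove this by induction on $j$, the case $j=0$ being vacuous. Delete $e$. If this disconnects the graph, then $A$ is one of the two components. Otherwise, fix a path joining the endpoints of $e$ in the new graph. There $A$ is a tight cut with at most $j-1$ boundary edges, one of which is on this path, so induction applies.

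It follows that $\mathcal C$ has finitely many $G$-orbits, and that only finitely many members of $\mathcal C$ separate two given vertices.

For any cut $A$, let $\mu(A)$ be the number of $D\in\mathcal C$ that cross $A$. This number is finite. Indeed, the connected sets $D$ and $D^*$ each contain an edge of $\delta A$, so $D$ separates two of the finitely many endpoints of $\delta A$.

**Step 2: a nested family.** Let $\alpha$ be a pair of ends that is separated by some cut with at most $m$ boundary edges. Call a cut *optimal for $\alpha$* if it minimises $(|\delta A|,\mu(A))$ lexicographically among the cuts $A$ separating $\alpha$.

Optimal cuts are tight: if a side were disconnected, its component containing the relevant end would have smaller boundary. So the set $\mathcal N$ of cuts that are optimal for some such pair is a $G$-invariant subset of $\mathcal C$, closed under complements.

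We claim that no two members of $\mathcal N$ cross. Suppose that $A$ and $B$ cross and are optimal for $\alpha$ and $\beta$ respectively. We first find a corner that contains an end of $\alpha$ and whose opposite corner contains an end of $\beta$.

* If both cuts separate both pairs, then $B$ is also optimal for $\alpha$. We may take $\beta=\alpha$, and the two ends lie in opposite corners.
* Otherwise, by symmetry, both ends of $\alpha$ lie in $B$. They occupy both corners in $B$, while an end of $\beta$ lies in one of the corners in $B^*$.

After replacing $A$ or $B$ by its complement if necessary, $A\cap B$ therefore separates $\alpha$ and $A\cup B$ separates $\beta$. Optimality is now contradicted by the two inequalities
$$|\delta(A\cap B)|+|\delta(A\cup B)|\le|\delta A|+|\delta B|,$$
$$\mu(A\cap B)+\mu(A\cup B)<\mu(A)+\mu(B).$$

The first is checked edge by edge. For the second, consider the contribution of each $D\in\mathcal C$.

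* If $D$ is nested with $A$ or with $B$, then a side of $D$ lies in $A\cup B$ or in $(A\cap B)^*$. So $D$ crosses at most one of $A\cap B$ and $A\cup B$.
* If $D$ is nested with both, then a side of $D$ lies in a side of $A$, and a side of $D$ lies in a side of $B$. These are the same side of $D$, since otherwise a corner of $A,B$ would be empty. That side lies in a corner, so $D$ crosses neither $A\cap B$ nor $A\cup B$.

Thus no $D$ contributes more to the left than to the right, and $D=A$ contributes only to the right. This proves the claim.

**Step 3: the tree.** We use the standard dual tree construction ([D1]; [DD, §II.1]). Let $\mathcal N$ be a $G$-invariant, pairwise nested family of nonempty proper subsets of a $G$-set $V$. Assume that it is closed under complements and that any two points are separated by only finitely many members. Then there are a $G$-tree $T$ and an equivariant map $\pi:V\to V(T)$ such that $\pi^{-1}$ is a bijection from the half-trees of $T$ to $\mathcal N$. Here a *half-tree* is a component left by deleting one edge.

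Apply this to our family, with $V=V(X)$. By Step 1, $T$ has finitely many orbits of edges. The stabiliser of an oriented edge is the stabiliser of some $A\in\mathcal N$. It lies between the pointwise and setwise stabilisers of the set of endpoints of $\delta A$, so it is commensurable with $H$.

**Step 4: vertex stabilisers.** Fix a vertex $v$ of $T$. Call an edge $xy$ of $X$ *central* if $v$ lies on the segment $[\pi x,\pi y]$. Let $W$ be the set of endpoints of central edges. It has three properties.

*(W1) The stabiliser $G_v$ has finitely many orbits on $W$.* This holds because $G$ has finitely many orbits of pairs $(xy,u)$, where $xy$ is an edge of $X$ and $u$ is a vertex of $[\pi x,\pi y]$.

*(W2) If the half-tree of $A\in\mathcal N$ does not contain $v$, then every vertex of $W\cap A$ is an endpoint of $\delta A$.* This holds because half-trees are convex, so no central edge has both endpoints in $A$.

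*(W3) For some $\kappa$, any two vertices of $W$ are joined by a path in $B(W,\kappa)$.* By Step 1, we can choose $\kappa$ to bound the diameter of $\delta A$ for all $A\in\mathcal N$. Take any path between the two vertices. Each maximal subpath of non-central edges maps into one component of $T-v$, and its endpoints lie in $W$. By (W2), these endpoints are at distance at most $\kappa$. Replace each such subpath by a geodesic.

Suppose that $W$ is infinite. Choose $x_i,y_i\in W$ with $d(x_i,y_i)\ge 2i$, and choose $p_i$ on $\gamma_{x_iy_i}$ with $d(x_i,p_i)=i$. Then $d(y_i,p_i)\ge i$, and every path from $x_i$ to $y_i$ meets $B(p_i,\Delta)$. By (W3), $p_i\in B(W,\kappa+\Delta)$.

By (W1), we may translate each triple by an element of $G_v$ and pass to a subsequence so that $p_i=p$ is constant and $(x_i)$ and $(y_i)$ converge to ends. These ends lie in different components of $X-B(p,\Delta)$, and each component has at most $m$ boundary edges. So some $A\in\mathcal N$ separates the two ends. Then $W\cap A$ and $W\cap A^*$ are both infinite, which contradicts (W2).

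Thus $W$ is finite. In particular $T\neq\{v\}$, since otherwise $W=V(X)$. Let $A$ correspond to an edge of $T$ at $v$. The edges of $\delta A$ are central, so $W$ is nonempty. Now $G_v$ lies between the stabilisers of $A$ and of $W$, so it is commensurable with $H$.

Finally, subdivide the edges of $T$ to remove inversions. Each new vertex stabiliser contains an oriented edge stabiliser with index at most two. ∎

**Proof of Theorem A.** By Lemma 1 and Proposition 2, the coset graph has bottlenecks. Proposition 3 and Bass–Serre theory give the required finite graph of groups. ∎

## 4. The Gorenstein variant

Margolis also proves a version for the Gorenstein cohomological dimension $\operatorname{Gcd}_F$ over a field $F$. It assumes that $G$ is almost finitely presented and that both groups are of type $FP_\infty(F)$ [M1, Theorem 5.5]. Our proof covers this version too, and only Lemma 1 has to change.

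**Theorem B.** *Let $F$ be a field, $G$ a finitely generated group, and $H$ a commensurated subgroup of type $FP_\infty(F)$. If $\operatorname{Gcd}_FH=n<\infty$ and $\operatorname{Gcd}_FG\le n+1$, then the conclusion of Theorem A holds.*

Here $\operatorname{Gcd}_F$ is the Gorenstein projective dimension of the trivial module. It is immediate from the definition that a Gorenstein projective module is a $j$-th syzygy for every $j$. We use two facts about a nonzero module $U$ of finite Gorenstein projective dimension $d$ over any ring.

* **(G1)** There is an exact sequence $0\to U\to M\to N\to0$ with $\operatorname{pd}M=d$ and $N$ Gorenstein projective [CFH, Lemma 2.17].
* **(G2)** $\operatorname{Ext}^d(U,L)\ne0$ for some projective module $L$ [Ho, Theorem 2.20].

*Proof.* Take $R=F$, $\Gamma=G$ and $K=H$. By (G1), there are exact sequences
$$0\to F\to M\to N\to0\ \text{ over }FG,\qquad 0\to F\to M'\to N'\to0\ \text{ over }FH,$$
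where $\operatorname{pd}_{FG}M\le n+1$, $\operatorname{pd}_{FH}M'=n$, and $N,N'$ are Gorenstein projective. Let $P$ be a free $FG$-resolution of $M$ with $P_{n+2}=0$; it exists by Eilenberg's trick, as in (H1). Form $C$ as in §2.1. By Propositions 2 and 3, it suffices to verify (a) and (b).

Below, $\otimes$ denotes the tensor product over $F$ with the diagonal $H$-action. Tensoring with any module is exact and preserves projectives, so it does not increase projective dimension.

(a) The module $N'$ is an $(n+1)$-th syzygy of some $FH$-module $N''$. So $M\otimes N'$ is an $(n+1)$-th syzygy of $M\otimes N''$, which has projective dimension at most $n+1$. Hence $M\otimes N'$ is projective, and the sequence
$$0\to M\to M\otimes M'\to M\otimes N'\to0$$
splits. Thus $\operatorname{pd}_{FH}M\le n$, and (a) follows from (H2) as in Lemma 1.

(b) The right module $J=(FH)^\vee$ is injective. Regard $M$ as a right module through inversion. Then $J$ embeds in $J\otimes M$, so it is a direct summand and has finite projective dimension. Since $N$ is an arbitrarily high syzygy over $FH$, we get $\operatorname{Tor}^{FH}_{n+1}(J,N)=0$. Therefore the map
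$$\iota:\operatorname{Tor}^{FH}_n(J,F)\longrightarrow\operatorname{Tor}^{FH}_n(J,M)=H_n(C)$$
is injective. It is $G$-equivariant, because $\operatorname{Tor}^{FH}_*(J,-)=\operatorname{Tor}^{FG}_*(\Lambda,-)$ on $FG$-modules.

Let $Q$ be a resolution of $F$ by finitely generated projective $FH$-modules. The cohomology of $H$ commutes with direct sums, so (G2) gives $H^n(H,FH)\neq0$. By the isomorphism in (1), the image of $\iota$ is a nonzero $G$-submodule of $H_n(C)$.

Lift $F\to M$ to a chain map $Q\to P$, and let $Z\subseteq C_n$ be the image of the $n$-cycles of $J\otimes_{FH}Q$. Then $Z$ is bounded and represents every class in the image of $\iota$. Any nonzero $\xi$ in that image satisfies (b). ∎

## References

[B1] R. Bieri, *Normal subgroups in duality groups and in groups of cohomological dimension 2*, J. Pure Appl. Algebra 7 (1976).

[B2] R. Bieri, *Homological dimension of discrete groups*, 2nd ed., Queen Mary College Mathematics Notes, 1981.

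[Br] K. S. Brown, *Cohomology of groups*, Graduate Texts in Mathematics 87, Springer, 1982.

[CFH] L. W. Christensen, A. Frankild and H. Holm, *On Gorenstein projective, injective and flat dimensions — a functorial description with applications*, J. Algebra 302 (2006).

[D1] M. J. Dunwoody, *Accessibility and groups of cohomological dimension one*, Proc. London Math. Soc. 38 (1979).

[D2] M. J. Dunwoody, *Cutting up graphs*, Combinatorica 2 (1982).

[DD] W. Dicks and M. J. Dunwoody, *Groups acting on graphs*, Cambridge University Press, 1989.

[DW] V. Diekert and A. Weiß, *Context-free groups and their structure trees*, Internat. J. Algebra Comput. 23 (2013); arXiv:1202.3276.

[Ho] H. Holm, *Gorenstein homological dimensions*, J. Pure Appl. Algebra 189 (2004).

[K1] P. H. Kropholler, *Baumslag–Solitar groups and some other groups of cohomological dimension two*, Comment. Math. Helv. 65 (1990).

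[K2] P. H. Kropholler, *A generalization of the Lyndon–Hochschild–Serre spectral sequence with applications to group cohomology and decompositions of groups*, J. Group Theory 9 (2006); arXiv:math/0503514.

[Kn] B. Krön, *Cutting up graphs revisited — a short proof of Stallings' structure theorem*, Groups Complex. Cryptol. 2 (2010).

[KR] P. H. Kropholler and M. A. Roller, *Relative ends and duality groups*, J. Pure Appl. Algebra 61 (1989).

[M1] A. J. Margolis, *Groups of cohomological codimension one*, arXiv:1908.08826 (2019); Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3766.

[M2] A. J. Margolis, *Coarse homological invariants of metric spaces*, arXiv:2411.04745.

[Mn] J. F. Manning, *Geometry of pseudocharacters*, Geom. Topol. 9 (2005).

[MSW] L. Mosher, M. Sageev and K. Whyte, *Quasi-actions on trees I. Bounded valence*, Ann. of Math. 158 (2003).

[St] J. R. Stallings, *On torsion-free groups with infinitely many ends*, Ann. of Math. 88 (1968).

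[TW] C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993).
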